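\documentclass[letterpaper,12pt]{article}
\usepackage{natbib} \bibpunct{(}{)}{;}{a}{}{,}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Uhat}{\hat{U}}
\newcommand{\Mhat}{\hat{M}}
\newcommand{\phat}{\hat{p}}
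\newcommand{\ghat}{\hat{g}}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Which Latent Position U-statistics Can Be Bootstrapped?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many summaries of a random dot product graph are U-statistics in its unobserved latent positions. Levin and Levina showed that these can be bootstrapped by plugging in spectral estimates, provided that the graph is dense and the kernel has a bounded Hessian. We determine for which kernels a uniformly consistent root-$n$ bootstrap exists at all. When the expected degree $\lambda_n$ grows polynomially, one exists if and only if a modulus of smoothness of the kernel at scale $(\lambda_n\log n)^{-1/2}$ is $o(n^{-1/2})$. In dense graphs the condition is $\omega_2(t)=o(t\sqrt{\log(1/t)})$, which every Lipschitz kernel satisfies. For more slowly diverging degrees, we find the critical degree of each kernel up to a constant factor. The positive results come from a debiased statistic whose bootstrap replicates agree, to within $o_P(n^{-1/2})$, with those computed from the true positions. The negative results apply to every estimator and every resampling scheme.
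\end{abstract}

\section{Introduction} \label{sec:intro}

A single observed network offers no independent sample to resample from. In a latent space model such a sample does exist, since the vertices carry i.i.d.\ positions $X_1,\dots,X_n$, but it is hidden. \citet{LL} proposed to estimate the positions and resample the estimates. Their main result on U-statistics (their Theorem 2) concerns the dense random dot product graph. It states that if the kernel has a bounded Hessian, then the bootstrap built on the adjacency spectral embedding has the same limit as the bootstrap built on the true positions. They also consider homogeneous kernels in sparse graphs, and they ask how far their smoothness conditions can be relaxed.

Most other work on network resampling concerns subgraph counts \citep{BB,GS,LLS,ZX}, under sparsity conditions that depend on the subgraph. Subsampling applies more widely, but it presupposes a limit law for the statistic \citep{LS}. Estimation error in a fitted network is known to produce bias, and corrections have been given for subgraph counts \citep{SL}, for eigenvector entries \citep{XZ} and for regression on local counts \citep{LCL}. We know of no earlier condition on a general kernel that is necessary for bootstrap inference.

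This paper gives such a condition and shows that it is also sufficient. For polynomially growing degrees, which include the dense case, the characterization is exact (Theorem~\ref{thm:exact}). For degrees that diverge more slowly, it is exact up to a constant factor in the degree (Theorem~\ref{thm:sparse}). Both results concern one given kernel, rather than the worst kernel in a class. The table lists some consequences, with $\lambda_n$ the order of the expected degree.

\begin{center}
\begin{tabular}{ll}
\hline
Kernel & A consistent root-$n$ bootstrap exists \\
\hline
$\|x-y\|^\beta$, $\beta>0$ not an even integer & if and only if $\lambda_n\gg n^{1/\beta}/\log n$ \\
$(1+\|x-y\|^2)^{-1}$ & above a threshold of order $\log n$, and not below it \\
$\exp(-\|x-y\|^2)$ & whenever $\lambda_n\to\infty$ \\
any subgraph density & whenever $\lambda_n\to\infty$ \\
\hline
\end{tabular}
\end{center}

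\subsection{Why the Plug-in Statistic Must Be Corrected}

Take all latent positions equal to $1\in\R$ and all edge probabilities equal to $\rho_n\to0$, with $\lambda_n=n\rho_n\to\infty$. For the kernel $h(x)=x^2$, the U-statistic equals $1$ and its normalized spectral plug-in equals $\|A\|/\lambda_n$, where $A$ is the adjacency matrix. The degrees $d_i$ have empirical mean $\lambda_n+o_P(1)$ and empirical variance $(1+o_P(1))\lambda_n$, so
\[
\|A\|\ge\Big(n^{-1}\sum_i d_i^2\Big)^{1/2}=\lambda_n+\tfrac12+o_P(1).
\]
Even for a quadratic kernel, then, the plug-in error is not $o_P(n^{-1/2})$ unless $\lambda_n\gg\sqrt n$. In particular, the sparse statement in Theorem 3 of the preprint \citet{LL} needs a degree condition.

\subsection{Polynomial Approximation and Earlier Work}

We approximate the kernel by a polynomial of growing degree and estimate that polynomial almost without bias. For the converse, we compare two latent distributions with many equal moments. This pair of techniques goes back to \citet{LNS}; see also \citet{CL}, \citet{JVHW} and \citet{WY}. The closest precedents concern independent observations. \citet{CC} express the risk for a general additive functional of Gaussian means through best polynomial approximation. \citet{VKVK}, extending \citet{TKV}, find the resolution $(t\log n)^{-1/2}$ for a population of $n$ coins tossed $t$ times each, and our scale $(\lambda_n\log n)^{-1/2}$ is its analogue. Smoothness thresholds for efficient estimation appear in \citet{KZ}. Higher-order corrections around an independent pilot are used by \citet{RLTV} and \citet{CK}, and graph splitting in spectral methods dates back at least to \citet{McS}.

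In a network, the coin tosses of a vertex are its edges. Their probabilities depend on all the other unknown positions, and each edge belongs to two vertices. We show that the unknown positions of the other vertices can be summarized in a few $d\times d$ matrices. These can be estimated with error $O_P((n\lambda_n)^{-1/2})$, which is negligible as soon as $\lambda_n\to\infty$.

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:main} gives the procedure and the results, and Section~\ref{sec:disc} lists what remains open. The longer proofs are in the appendices.

\section{Background and Preliminaries} \label{sec:prelim}

\subsection{Notation}

Write $[n]=\{1,\dots,n\}$, and let $\calC^n_m$ be the set of increasing $m$-tuples $c=(i_1,\dots,i_m)$ in $[n]$. We put $X_c=(X_{i_1},\dots,X_{i_m})$, and a matrix acts on such a tuple entry by entry. The symbol $\|\cdot\|$ is the Euclidean or spectral norm, $\bbO_d$ is the orthogonal group, and $\dBL$ is the bounded Lipschitz distance between laws on $\R$. For $K\subset\R^d$, the set $K_r$ is its closed $r$-neighborhood. The dimension $d$ and the order $m$ are fixed.

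\subsection{The Random Dot Product Graph}

Call $K\subset\R^d$ an \emph{inner product set} if $0\le x^Ty\le1$ for all $x,y\in K$. Such a set lies in the unit ball. For a compact inner product set $K$ and $\gamma>0$, let $\calF(K,\gamma)$ consist of the distributions $F$ on $K$ with $\int xx^T\,dF\succeq\gamma I$.

We draw $X_1,\dots,X_n$ i.i.d.\ from $F$. Given these, the entries $A_{ij}=A_{ji}$, $i<j$, are independent Bernoulli variables with means $p_{ij}=\rho_nX_i^TX_j$, and $A_{ii}=0$. Only $A$ is observed. The factor $\rho_n\in(0,1]$ is treated as known, except in Remark~\ref{rem:rho}, and $\rho_n=1$ is the dense model. Put $\lambda_n=n\rho_n$. The following two assumptions are in force throughout.

\begin{assumption} \label{as:h}
The kernel $h:(\R^d)^m\to\R$ is Borel, bounded on bounded sets and symmetric in its arguments, and $h(Qx_1,\dots,Qx_m)=h(x_1,\dots,x_m)$ for all $Q\in\bbO_d$.
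\end{assumption}

\begin{assumption} \label{as:deg}
We have $\lambda_n\to\infty$, and both $\lambda_n$ and $\lambda_n/\log n$ are eventually monotone.
\end{assumption}

Invariance is needed because the positions are identified only up to an orthogonal map. Monotonicity only excludes oscillating degree sequences.

\subsection{Bootstrapping U-statistics}

The parameter is $\theta(F)=\E h(X_1,\dots,X_m)$. For weights $\W=(\W_c)_{c\in\calC^n_m}$, let
\[
U_n^{\W}=\binom nm^{-1}\sum_{c\in\calC^n_m}\W_c\,h(X_c).
\]
Unit weights give the U-statistic $U_n$. The limit law of $\sqrt n(U_n-\theta(F))$ is $\calN(0,m^2\zeta_1(F))$, where $\zeta_1(F)$ is the variance of $\E[h(X_1,\dots,X_m)\mid X_1]$ \citep[Chapter 5]{Serf}. The \emph{Efron weights} $\W_c=\prod_{i\in c}W_i$, with $W$ multinomial with $n$ trials and equal cell probabilities, give the bootstrap replicate $U_n^*$.

To cover all possible procedures in the negative results, we use a broad definition.

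\begin{definition} \label{def:boot}
The kernel $h$ is \emph{bootstrappable} over a class $\calF$ if there are estimators $\hat\theta_n$ and random laws $\hat G_n$, both computed from $A$, with the following properties. If $G_{n,F}$ is the law of $\sqrt n(\hat\theta_n-\theta(F))$, then
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\sup_{F\in\calF}G_{n,F}(\R\setminus[-M,M])=0
\quad\text{and}\quad
\sup_{F\in\calF}\E_F\,\dBL(\hat G_n,G_{n,F})\to0 .
\]
\end{definition}

\subsection{Measures of Smoothness}

The modulus of smoothness of order $k$ of $h$ on $K$ is
\[
\omega_k(t;K)=\sup\Big\{\Big|\sum_{j=0}^k(-1)^j\binom kj h(x_1+ju,x_2,\dots,x_m)\Big| : x_1,\dots,x_m\in K,\ \|u\|\le t\Big\}.
\]
For very smooth kernels we use the error of polynomial approximation along segments,
\[
e_L(K)=\sup\ \inf_{\deg p\le L}\ \sup_{|t|\le1}|h(x_1+tu,x_2,\dots,x_m)-p(t)|.
\]
The outer supremum is over segments $[x_1-u,x_1+u]\subset K$ and points $x_2,\dots,x_m\in K$. The relevant polynomial degree is
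\[
L_n(a)=\max\Big\{L\in\{0,1,2,\dots\}:\Big(1+\frac{L}{a\lambda_n}\Big)^L\le n\Big\},\qquad a>0.
\]
It is eventually nondecreasing in $n$ and tends to infinity. Since $y/(1+y)\le\log(1+y)\le y$,
\begin{equation} \label{eq:L}
\big\lfloor\sqrt{a\lambda_n\log n}\big\rfloor\le L_n(a)\le\sqrt{a\lambda_n\log n}+\log n .
\end{equation}

\section{Bootstrapping Debiased Latent Position U-statistics} \label{sec:main}

\subsection{The Debiased Statistic} \label{subsec:method}

Split $[n]$ into five fixed blocks $I_1,\dots,I_5$ whose sizes $n_s$ differ by at most one, and read block indices modulo $5$. The three steps below use disjoint sets of vertex pairs. If an inverse or a square root is undefined, the procedure returns zero.

\emph{Step 1: pilot, from pairs within a block.}
In each block, delete the edges at vertices having more than $\lambda_n$ neighbors in that block. Form the matrix of the top $d$ eigenvectors of the resulting adjacency matrix, scaled by the square roots of the positive parts of their eigenvalues, and divide it by $\sqrt{\rho_n}$. Let $w_j$ be the projection of the row of vertex $j$ onto the ball of radius $2$. If $d=1$, replace $w_j$ by $|w_j|$.

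\emph{Step 2: calibration, from pairs in adjacent blocks.}
Put
\[
N_s=\frac1{\rho_nn_sn_{s+1}}\sum_{i\in I_s,\ j\in I_{s+1}}A_{ij}w_iw_j^T,
\qquad \Gamma=N_1N_2^{-T}N_3N_4^{-T}N_5 .
\]
Let $\Mhat_1=((\Gamma+\Gamma^T)/2)^{1/2}$ and $\Mhat_{s+1}=(\Mhat_s^{-1}N_s)^T$ for $s=1,\dots,4$. With $\Sigma_s=n_s^{-1}\sum_{j\in I_s}w_jw_j^T$, define
\[
v_j=\frac{\Mhat_s^{-1}w_j}{\rho_nn_s},\qquad z_j=\Mhat_s^T\Sigma_s^{-1}w_j\qquad(j\in I_s).
\]
Let $\phat_{ij}$ be the projection of $\rho_nz_i^Tz_j$ onto $[0,2\rho_n]$.

\emph{Step 3: debiasing, from the remaining pairs.}
For $i\in I_s$ put $J(i)=I_{s+2}$. Each remaining pair is of the form $\{i,j\}$ with $j\in J(i)$ for exactly one of its endpoints $i$. Write $\partial_j=v_j^T\nabla$, and for a polynomial $f$ on $\R^d$ define
\begin{equation} \label{eq:D}
D_if=\Big(\prod_{j\in J(i)}\big[1+(A_{ij}-\phat_{ij})\partial_j\big]f\Big)\Big(\sum_{j\in J(i)}\phat_{ij}v_j\Big).
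\end{equation}

The linear functional $D_i$ takes the place of evaluation at an estimated position. Given a polynomial $g$ on $(\R^d)^m$ that approximates $h$, let $\ghat_c$ be the number obtained by applying $D_{i_l}$ to the $l$-th argument of $g$ for each $l\le m$. The debiased statistic is
\[
\Uhat_n^{\W}=\binom nm^{-1}\sum_{c\in\calC^n_m}\W_c\,\ghat_c .
\]
We write $\Uhat_n$ for unit weights and $\Uhat_n^*$ for Efron weights. The polynomial $g$ depends on $n$ but not on the data. It is a best uniform approximation to $h$, specified in Appendix~\ref{apx:upper}.

\begin{definition}
The debiased statistic has the \emph{oracle property} over $\calF$ if
\[
\sup_{F\in\calF}P_F\big(\sqrt n\,|\Uhat_n^{\W}-U_n^{\W}|>\epsilon\big)\to0
\]
for every $\epsilon>0$ and all weights that are independent of $(A,X)$ and satisfy $\sup_{n,c}\E\W_c^2<\infty$.
\end{definition}

The moment condition holds for the Efron weights and for the additive multinomial weights used by \citet{LL}.

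\begin{lemma} \label{lem:oracle}
Suppose that the oracle property holds over $\calF(K,\gamma)$. Then the law of $\sqrt n(\Uhat_n-\theta(F))$, and in probability the law of $\sqrt n(\Uhat_n^*-\Uhat_n)$ given $A$, approach $\calN(0,m^2\zeta_1(F))$ in $\dBL$, uniformly in $F$. In particular, $h$ is bootstrappable over $\calF(K,\gamma)$.
\end{lemma}

\begin{proof}
By the oracle property, it suffices to treat $U_n$ and $U_n^*$, conditioning on $(A,X)$ for the latter. Since $h$ is bounded on $K^m$, the Hoeffding decomposition and Lindeberg's theorem give the normal approximation for $U_n$ uniformly over all distributions on $K$. Apply this also to the empirical distribution $F_n$ of the positions. The replicate $U_n^*$ is the U-statistic of a sample from $F_n$, with the tuples that repeat an original index omitted. These make up an expected fraction $O(1/n)$ of all tuples. Finally, $\theta(F_n)=U_n+O(1/n)$, and the bounded V-statistic $\zeta_1(F_n)$ converges in probability to $\zeta_1(F)$, uniformly in $F$.
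\end{proof}

\subsection{An Exact Criterion for Consistency}

\begin{theorem} \label{thm:exact}
Suppose that $\lambda_n/n^\alpha$ is eventually nondecreasing for some $\alpha>0$. Fix an integer $k>1/\alpha$, put $t_n=(\lambda_n\log n)^{-1/2}$, and let $\Omega$ be an open inner product set. The following are equivalent.
\begin{enumerate}[(i)]
\item For every compact $K\subset\Omega$, we have $\omega_k(t_n;K)=o(n^{-1/2})$.
\item For every compact $K\subset\Omega$ and $\gamma>0$, the debiased statistic with suitable polynomials has the oracle property over $\calF(K,\gamma)$.
\item For every compact $K\subset\Omega$ and $\gamma>0$, the kernel is bootstrappable over $\calF(K,\gamma)$.
\end{enumerate}
Moreover, (i) holds with $O(n^{-1/2})$ in place of $o(n^{-1/2})$ if and only if, for every such $K$ and $\gamma$, some estimator of $\theta(F)$ is root-$n$ consistent at each fixed $F\in\calF(K,\gamma)$.

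For an arbitrary compact inner product set $K$, the oracle property holds over $\calF(K,\gamma)$ as soon as $\omega_k(t_n;K_r)=o(n^{-1/2})$ for some $r>0$.
\end{theorem}

The proof is in Appendix~\ref{apx:exact}. The implication from (iii) to (ii) says that whenever some bootstrap works, the debiased one works as well as it would with known positions. The statement about fixed $F$ shows that the critical scale is not an artifact of requiring uniformity.

\begin{corollary}[Dense networks] \label{cor:dense}
If $\rho_n=1$, then (ii) and (iii) hold if and only if, for every compact $K\subset\Omega$,
\[
\omega_2(t;K)=o\big(t\sqrt{\log(1/t)}\big)\qquad\text{as }t\to0 .
\]
\end{corollary}

\begin{proof}
Take $\alpha=1$ and $k=2$. Then $n^{-1/2}\asymp t_n\sqrt{\log(1/t_n)}$ and $t_{n+1}/t_n\to1$, and $\omega_2$ is monotone in $t$.
\end{proof}

The bounded Hessian assumed by \citet{LL} gives $\omega_2(t)=O(t^2)$. The corollary admits all Lipschitz kernels, and also some nowhere differentiable ones.

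\subsection{Sparse Networks}

When the degree grows more slowly than any power of $n$, no fixed order of smoothness suffices, and $e_L$ takes the place of $\omega_k$.

\begin{theorem} \label{thm:sparse}
Let $K$ be a compact inner product set, $0<r\le1$ and $\gamma>0$. There are constants $a,b>0$, depending only on $d,m,r,\gamma$, for which the following hold.
\begin{enumerate}[(a)]
\item Suppose that $K$ is connected or that $\lambda_n/\log n\to\infty$. If
\[
e_{L_n(a)}(K_r)=o(n^{-1/2}),
\]
then the debiased statistic has the oracle property over $\calF(K,\gamma)$. If the bound is only $O(n^{-1/2})$, then $\Uhat_n$ is still root-$n$ consistent, uniformly over this class.
\item Suppose that $K_r$ is an inner product set and that $\calF(K_r,2\gamma)$ is nonempty. If $h$ is bootstrappable over $\calF(K_r,\gamma)$, then
\[
e_{L_n(b)}(K)=o(n^{-1/2}).
\]
If we assume only that some estimator is root-$n$ consistent at each fixed $F\in\calF(K_r,\gamma)$, then $e_{L_n(b)}(K)=O(n^{-1/2})$.
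\end{enumerate}
\end{theorem}

The two parts are proved in Appendices~\ref{apx:upper} and~\ref{apx:lower}. The number $L_n(a)$ depends on $a$ and $\lambda_n$ only through their product. Hence the two conditions differ only by a constant factor in the degree and by a thin enlargement of the support.

\subsection{Network U-statistics: Examples}

The positive statements below hold for every $K$, since we may pass to its convex hull, which is again an inner product set. The negative statements refer to the classes in Theorem~\ref{thm:sparse}(b), with $K$ containing a segment of positive length.

\begin{example}[Energy Statistics]
Let $h(x,y)=\|x-y\|^\beta$, where $\beta>0$ is not an even integer. For $k>\beta$ we have $\omega_k(t)=O(t^\beta)$, so Jackson's theorem gives $e_L=O(L^{-\beta})$. Bernstein's theorem on the approximation of $|t|^\beta$ gives a lower bound of the same order. By \eqref{eq:L}, the kernel is bootstrappable if and only if
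\[
\lambda_n\log n/n^{1/\beta}\to\infty .
\]
For the usual energy kernel, $\beta=1$, this reads $\rho_n\log n\to\infty$. For $\beta<1$ it fails even in dense graphs. The same condition suffices for every kernel of H\"older smoothness $\beta$.
\end{example}

\begin{example}[Cauchy and Gaussian Kernels]
For $h(x,y)=(1+\|x-y\|^2)^{-1}$, the errors $e_L$ are bounded above and below by geometric sequences. The critical value of $L_n$ is therefore of order $\log n$. The kernel is bootstrappable if $\lambda_n\ge C\log n$ with $C$ large, and it is not if $\lambda_n\le C^{-1}\log n$.

For $h(x,y)=\exp(-\|x-y\|^2)$, Cauchy's estimates give $e_{N-1}\le(C/N)^{N/2}$. With $N=L_n(a)+1$ we have $n<(1+N/(a\lambda_n))^N$, so $ne_{N-1}^2\le(C/N+C/(a\lambda_n))^N\to0$. This kernel is bootstrappable however slowly $\lambda_n$ diverges.
\end{example}

\begin{example}[Subgraph Densities]
The normalized density of a graph $H$ on $m$ vertices has as its kernel the symmetrization of $\prod_{\{i,j\}\in E(H)}x_i^Tx_j$. This is a polynomial, so $e_L=0$ for large $L$. The oracle property thus holds for every $H$ whenever $\lambda_n\to\infty$, even if the observed network contains no copy of $H$. Theorem 4 of \citet{LL} is stated for forests and cycles, with $\lambda_n\gg\log n$. That the moments of a sparse low-rank model can be learned from tree-like statistics is known from \citet{BCL} and \citet{ALS}.
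\end{example}

\subsection{Computation and Tuning}

The functional $D_i$ is determined by its values on monomials. Since the degree of $g$ is $O(\sqrt{n\log n})$, all the $\ghat_c$ can be computed from $g$ in a number of arithmetic operations polynomial in $n$. They are computed once, and each replicate only reweights them.

The degree of $g$ depends on $\gamma$. Under condition (i) of Theorem~\ref{thm:exact}, the hypothesis of Theorem~\ref{thm:sparse}(a) holds for every $a>0$. Letting the constant in the degree of $g$ decrease to zero slowly enough then gives one procedure for all $\gamma$.

\begin{remark}[Unknown Sparsity] \label{rem:rho}
If $\rho_n$ is unknown, the scale is usually fixed by prescribing $\E X_1^TX_2$. Dividing the within-block edge density by this value gives $\tilde\rho_n$ with $\sigma^2=\rho_n/\tilde\rho_n\to1$ in probability. Run the procedure with $\tilde\rho_n$. Then $p_{ij}=\tilde\rho_n(\sigma X_i)^T(\sigma X_j)$, and $\sigma$ depends only on the pairs of Step 1. The spectral bound for that step holds simultaneously over all small sets of deleted vertices, and the later steps condition on those pairs. The proof therefore applies with $(\tilde\rho_n,\sigma X)$ in place of $(\rho_n,X)$, and it gives the oracle property relative to $h(\sigma X_c)$. If $h$ is homogeneous of degree $2q$, dividing by the $q$-th power of the statistic with kernel $x^Ty$ cancels $\sigma$. For unit and Efron weights this ratio is within $o_P(n^{-1/2})$ of the same ratio computed from the true positions. This covers all normalized subgraph densities.
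\end{remark}

\section{Discussion and Conclusion} \label{sec:disc}

Whether a latent position U-statistic can be bootstrapped is decided by how well its kernel can be approximated by polynomials of degree $L_n$. For polynomially growing degrees this gives an exact criterion, and it answers the question of \citet{LL} about smoothness. The price is a more elaborate statistic than the plug-in, whose finite-sample behavior we have not studied.

Several questions remain open. We have not found the best constants in Theorem~\ref{thm:sparse}, and they matter when $\lambda_n=n^{o(1)}$. The necessary conditions concern the interior of the latent space, so rougher kernels may be admissible on its boundary. Our results allow $\zeta_1(F)=0$, but they do not describe the finer limit laws of degenerate kernels. Bounded degrees and the resampling of whole networks are not treated here.

\begin{thebibliography}{99}
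\bibitem[Abbe et al.(2020)]{ALS} E.~Abbe, S.~Li and A.~Sly. Learning sparse graphons and the generalized Kesten--Stigum threshold. arXiv:2006.07695, 2020.
\bibitem[Bhattacharyya and Bickel(2015)]{BB} S.~Bhattacharyya and P.~J. Bickel. Subsampling bootstrap of count features of networks. \emph{Ann. Statist.}, 43:2384--2411, 2015.
\bibitem[Bickel et al.(2011)]{BCL} P.~J. Bickel, A.~Chen and E.~Levina. The method of moments and degree distributions for network models. \emph{Ann. Statist.}, 39:2280--2301, 2011.
\bibitem[Cai and Low(2011)]{CL} T.~T. Cai and M.~G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.}, 39, 2011.
\bibitem[Chang and Kuchibhotla(2026)]{CK} W.~Chang and A.~K. Kuchibhotla. Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470, 2026.
\bibitem[Collier and Comminges(2019)]{CC} O.~Collier and L.~Comminges. Minimax optimal estimators for general additive functional estimation. arXiv:1908.11070, 2019.
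\bibitem[DeVore and Lorentz(1993)]{DL} R.~A. DeVore and G.~G. Lorentz. \emph{Constructive Approximation}. Springer, 1993.
\bibitem[Green and Shalizi(2022)]{GS} A.~Green and C.~R. Shalizi. Bootstrapping exchangeable random graphs. \emph{Electron. J. Statist.}, 16:1058--1095, 2022.
\bibitem[Jiao et al.(2015)]{JVHW} J.~Jiao, K.~Venkat, Y.~Han and T.~Weissman. Minimax estimation of functionals of discrete distributions. \emph{IEEE Trans. Inform. Theory}, 61, 2015.
\bibitem[Koltchinskii and Zhilova(2018)]{KZ} V.~Koltchinskii and M.~Zhilova. Efficient estimation of smooth functionals in Gaussian shift models. arXiv:1810.02767, 2018.
\bibitem[Le et al.(2017)]{LLV} C.~M. Le, E.~Levina and R.~Vershynin. Concentration and regularization of random graphs. \emph{Random Structures Algorithms}, 51, 2017.
\bibitem[Lepski et al.(1999)]{LNS} O.~Lepski, A.~Nemirovski and V.~Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields}, 113, 1999.
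\bibitem[Levin and Levina(2019)]{LL} K.~Levin and E.~Levina. Bootstrapping networks with latent space structure. arXiv:1907.10821, 2019.
\bibitem[Li et al.(2025)]{LCL} W.~Li, N.~Chakraborty and R.~Lunde. Assumption-lean inference for network-linked data. arXiv:2510.00287, 2025.
\bibitem[Lin et al.(2020)]{LLS} Q.~Lin, R.~Lunde and P.~Sarkar. Trading off accuracy for speedup: multiplier bootstraps for subgraph counts. arXiv:2009.06170, 2020.
\bibitem[Lunde and Sarkar(2023)]{LS} R.~Lunde and P.~Sarkar. Subsampling sparse graphons under minimal assumptions. \emph{Biometrika}, 110, 2023.
\bibitem[McSherry(2001)]{McS} F.~McSherry. Spectral partitioning of random graphs. In \emph{Proc. FOCS}, 2001.
\bibitem[Robins et al.(2008)]{RLTV} J.~Robins, L.~Li, E.~Tchetgen and A.~van der Vaart. Higher order influence functions and minimax estimation of nonlinear functionals. arXiv:0805.3040, 2008.
\bibitem[Serfling(1980)]{Serf} R.~J. Serfling. \emph{Approximation Theorems of Mathematical Statistics}. Wiley, 1980.
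\bibitem[Shao and Le(2024)]{SL} Z.~Shao and C.~M. Le. Parametric bootstrap for fixed edge-probability network models. arXiv:2402.01866, 2024.
\bibitem[Tian et al.(2017)]{TKV} K.~Tian, W.~Kong and G.~Valiant. Learning populations of parameters. In \emph{Proc. NeurIPS}, 2017.
\bibitem[Tu et al.(2016)]{Tu} S.~Tu, R.~Boczar, M.~Simchowitz, M.~Soltanolkotabi and B.~Recht. Low-rank solutions of linear matrix equations via Procrustes flow. In \emph{Proc. ICML}, 2016.
\bibitem[Vinayak et al.(2019)]{VKVK} R.~K. Vinayak, W.~Kong, G.~Valiant and S.~M. Kakade. Maximum likelihood estimation for learning populations of parameters. arXiv:1902.04553, 2019.
\bibitem[Wu and Yang(2016)]{WY} Y.~Wu and P.~Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. \emph{IEEE Trans. Inform. Theory}, 62, 2016.
\bibitem[Xie and Zhang(2024)]{XZ} F.~Xie and Y.~Zhang. Higher-order entrywise eigenvectors analysis of low-rank random matrices: bias correction, Edgeworth expansion, and bootstrap. arXiv:2401.15033, 2024.
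\bibitem[Zhang and Xia(2022)]{ZX} Y.~Zhang and D.~Xia. Edgeworth expansions for network moments. \emph{Ann. Statist.}, 50, 2022.
\end{thebibliography}

\newpage
\appendix
\section*{Appendix}

We often drop the subscript from $\lambda_n$ and $\rho_n$. The constants $C,C_0,C_1,\dots$ depend only on $d,m,r,\gamma$, and $C$ may change between occurrences. Constants hidden in $\lesssim$ and $O(\cdot)$ may also depend on the kernel, the weights and the degree sequence, but never on $n$ or $F$.

If $d=1$, an inner product set lies on one side of the origin, and we assume without loss of generality that $K\subset[0,1]$. Put $\bbG=\{1\}$ if $d=1$ and $\bbG=\bbO_d$ otherwise, and let
\[
\calS=\{(Qx_1,\dots,Qx_m):Q\in\bbG,\ x_1,\dots,x_m\in K_{r/2}\}.
\]
Let $\calE_L$ be the error of best uniform approximation of $h$ on $\calS$ by polynomials of total degree at most $L$ in each of the $m$ arguments.

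\section{Technical Results} \label{apx:tech}

We use five classical facts about polynomials. For (P1)--(P4), see \citet{DL}.
\begin{enumerate}[(P1)]
\item If $\deg p\le L$ and $|p|\le1$ on $[-1,1]$, then for complex $z$,
\[
|p(z)|\le\big(|z|+\sqrt{1+|z|^2}\big)^L\le\min\{\ee^{L|z|},(1+2|z|)^L\}.
\]
\item If $f$ is holomorphic and bounded by $M$ inside the ellipse with foci $\pm1$ and semi-axes $\cosh\tau$ and $\sinh\tau$, then some polynomial of degree less than $N$ is within $2M\ee^{-N\tau}/(1-\ee^{-\tau})$ of $f$ on $[-1,1]$.
\item On any compact interval, the de la Vall\'ee Poussin mean $\calV_N$ of the Chebyshev expansion is an integral operator of sup-norm at most $3$. It fixes polynomials of degree at most $N$, and its values are polynomials of degree at most $2N$.
\item (Jackson) For $L\ge k$, a continuous function on an interval of length at most $4$ can be approximated by a polynomial of degree at most $L$ with error at most its $k$-th modulus of smoothness at $1/L$, times a constant depending on $k$. (Marchaud) A bounded function whose $k$-th modulus tends to zero is continuous.
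\item On a ball in $\R^d$, interpolation at Fekete points is a projection onto polynomials of total degree at most $L$, of sup-norm at most $\binom{L+d}d$. Indeed, these points maximize the Vandermonde determinant, so each Lagrange polynomial is bounded by $1$.
\end{enumerate}

We also use two matrix results.

\begin{lemma} \label{lem:cited}
\begin{enumerate}[(a)]
\item \citep[Theorem 2.1]{LLV} Let $A$ be the adjacency matrix of a graph on $N$ vertices with independent edges, and let $D=N\max_{ij}\E A_{ij}$. With probability at least $1-1/N$ the following holds. If $A'$ is obtained by deleting the edges at any set of at most $10N/D$ vertices, and $A'$ has maximum degree $D'$, then $\|A'-\E A\|\le C(\sqrt D+\sqrt{D'})$.
\item \citep[Lemma 5.4]{Tu} For $X,Z\in\R^{N\times d}$, with $\sigma_d(X)>0$ the smallest singular value of $X$, we have $\min_{O\in\bbO_d}\|Z-XO\|_F\le C\|ZZ^T-XX^T\|_F/\sigma_d(X)$.
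\end{enumerate}
\end{lemma}

\begin{lemma} \label{lem:deriv}
Let $g$ have degree at most $\ell$ in each of its $m$ arguments, and let $|g|\le B$ on the product of the balls of radius $\delta$ about $y_1,\dots,y_m$. Then any $k$-fold derivative of $g$ at $(y_1,\dots,y_m)$ along unit vectors, each acting on one argument, is at most $B(\ee^2\ell/\delta)^k$ in absolute value.
\end{lemma}

\begin{proof}
Rescale so that $B=\delta=1$. In one variable, (P1) and Cauchy's estimate on the circle of radius $k/\ell$ give $|p^{(k)}(0)|\le k!(\ee\ell/k)^k\le(\ee\ell)^k$. Polarization extends this to mixed directions in one argument, at the cost of a factor $k^k/k!\le\ee^k$. Apply the result to one argument at a time.
\end{proof}

The next lemma passes from approximation on segments to approximation on all of $\calS$.

\begin{lemma} \label{lem:approx}
Suppose that $K$ is connected or that $\lambda_n/\log n\to\infty$. For every $a_0>0$ there is $a>0$, depending only on $a_0,d,m,r$, such that $e_{L_n(a)}(K_r)=o(n^{-1/2})$ implies $\calE_{L_n(a_0)}=o(n^{-1/2})$. The same holds with $O$ in place of $o$.
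\end{lemma}

\begin{proof}
Write $e_L=e_L(K_r)$ and $\delta=r/(4\sqrt d)$. Let $H_0$ bound $|h|$ on $[-2,2]^{md}$.

\emph{A general bound.}
We first show that
\begin{equation} \label{eq:glue}
\calE_{C_1L}\le C(e_L+H_0\ee^{-L})\qquad(L\ge1).
\end{equation}
Choose an integer $q$ with $(1+8/\delta)(1-\delta^2/16)^q\le1/\ee$. Put $\phi(u)=(1-u^2/16)^{qL}$ and $N=(2q+1)L$. On $[-2,2]$ define
\[
\Pi f(t)=\calV_N\big[f(\cdot)\phi(t-\cdot)\big](t).
\]
This operator fixes polynomials of degree at most $L$, and $\Pi f$ is a polynomial of degree at most $(6q+2)L$. The functional $f\mapsto\Pi f(t)$ is a signed measure of total variation at most $3$, of which at most $3(1-\delta^2/16)^{qL}$ lies outside $[t-\delta,t+\delta]$.

Suppose that $|f|\le H_0$, and let $p$ be its best approximation of degree $L$ on $[t-\delta,t+\delta]\subset[-2,2]$, with error $\epsilon$. Then $|p|\le2H_0$ on that interval, so $|p|\le2H_0(1+8/\delta)^L$ on $[-2,2]$ by (P1). Applying $\Pi$ to $f-p$ gives
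\begin{equation} \label{eq:onedim}
|\Pi f(t)-f(t)|\le4\epsilon+9H_0\ee^{-L}.
\end{equation}

Let $\Pi_l$ act on the $l$-th of the $md$ coordinates, and let $g=\Pi_1\cdots\Pi_{md}h$. Then $g-h=\sum_l\Pi_1\cdots\Pi_{l-1}(\Pi_lh-h)$. Fix $x\in\calS$, say $x\in(QK_{r/2})^m$. If $\|y-x\|_\infty\le\delta$, each coordinate segment of half-length $\delta$ centered at $y$ lies in $(QK_r)^m$. By symmetry, invariance and \eqref{eq:onedim}, we get $|(\Pi_lh-h)(y)|\le4e_L+9H_0\ee^{-L}$. The other points $y$ carry total variation at most $C\ee^{-L}$ under $\Pi_1\cdots\Pi_{l-1}$, and there $|\Pi_lh-h|\le4H_0$. This proves \eqref{eq:glue} with $C_1=d(6q+2)$.

Put $\Lambda_0=16C_1^2/a_0$. By Assumption~\ref{as:deg}, one of the following two cases holds for all large $n$.

\emph{Case 1: $\lambda_n\ge\Lambda_0\log n$.}
Take $a\le a_0/(4C_1^2)$ and $L=\lceil\sqrt{a\lambda\log n}+\log n\rceil$. Then $C_1L\le\sqrt{a_0\lambda\log n}$. By \eqref{eq:L}, we have $L\ge L_n(a)$ and $C_1L\le L_n(a_0)$. So \eqref{eq:glue} gives $\calE_{L_n(a_0)}\lesssim e_{L_n(a)}+1/n$.

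\emph{Case 2: $\lambda_n\le\Lambda_0\log n$.}
Now $K$ is connected, and Assumption~\ref{as:deg} gives $\lambda_{n^2}\le3\lambda_n$ for large $n$. Fix $R>1$. We claim that if $a$ is small enough in terms of $R,a_0,\Lambda_0$, then for all large $n$,
\begin{equation} \label{eq:geom}
e_j\lesssim n^{-1/2}R^{-j}\qquad\text{for every }j\ge L_n(a_0).
\end{equation}
Let $\nu_j$ be the least integer with $L_{\nu_j}(a)>j$. Then $\nu_j\to\infty$, the hypothesis at $\nu_j-1$ gives $e_j\lesssim\nu_j^{-1/2}$, and
\begin{equation} \label{eq:nu}
\nu_j\ge\Big(1+\frac{j+1}{a\lambda_{\nu_j}}\Big)^{j+1}.
\end{equation}
It suffices to show that $\nu_j\ge nR^{2j}$. First, $\nu_j\ge R^{4(j+1)}$. Otherwise $\lambda_{\nu_j}\le4\Lambda_0(j+1)\log R$, and for small $a$ the right side of \eqref{eq:nu} exceeds $R^{4(j+1)}$, a contradiction. If $\nu_j\ge n^2$, it follows that $\nu_j\ge n\sqrt{\nu_j}\ge nR^{2j}$.

If $\nu_j<n^2$, then $\lambda_{\nu_j}\le3\lambda_n$. Put $y=(j+1)/(a_0\lambda_n)$. Since $j\ge L_n(a_0)$, we have $(1+y)^{j+1}>n$. Hence $a_0\lambda_ny^2>\log n$, and so $y>(a_0\Lambda_0)^{-1/2}$. For small $a$, \eqref{eq:nu} now gives
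\[
\nu_j\ge\big(1+a_0y/(3a)\big)^{j+1}\ge\big(R^2(1+y)\big)^{j+1}\ge nR^{2j}.
\]
This proves \eqref{eq:geom}. We take $R$ large, in terms of $d,m,r$, so that all the series below converge geometrically.

Next we extend $h$ holomorphically. Let $\calB$ be the open ball of radius $3\sqrt m$ about the origin in $\mathbb C^{md}$. For $x\in K_{r/2}^m$, the cube $\{y:\|y-x\|_\infty\le\delta\}$ lies in $K_r^m$. By (P1), a polynomial of degree at most $N$ in each coordinate that is bounded by $1$ on this cube is bounded by $C^N$ on $\calB$. Applying $\calV_j$ in each coordinate gives polynomials $P_j$ within $Ce_j$ of $h$ on the cube. Hence $|P_{j+1}-P_j|\le C^{j+1}e_j$ on $\calB$, and $h$ agrees on the cube with a function $H$ holomorphic on $\calB$. Since $K_{r/2}^m$ is connected, the identity theorem shows that $H$ does not depend on $x$.

Fix $x_0\in K$. The identity $H(Qy)=H(y)$ holds for real $y$ near $(x_0,\dots,x_0)$, and therefore on $\calB$, if $Q$ is close to the identity or is a reflection fixing $x_0$. For $d\ge2$ these matrices generate $\bbO_d$. Thus $H$ is invariant under $\bbG$, and $h=H$ on $\calS$.

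It remains to approximate $H$ with the required degrees. Let $B_0$ be the ball of radius $r/2$ about $x_0$, and fix $x_2,\dots,x_m\in B_0$. Parametrize a diameter of $B_0$ by $t\in[-1,1]$, and let $p_j$ be the best approximations to $h(\cdot,x_2,\dots,x_m)$ on it. By (P1), the series $h-p_L=\sum_{j\ge L}(p_{j+1}-p_j)$ is bounded on the complex disc $|t|\le2$ by
\[
\eta_L=2\sum_{j\ge L}5^{j+1}e_j .
\]
By Cauchy's estimates, the Taylor polynomial of degree $L$ at $t=0$ approximates $h$ within $\eta_L$ on the diameter. These Taylor polynomials are all restrictions of a single polynomial of total degree at most $L$, namely the Taylor polynomial of $H(\cdot,x_2,\dots,x_m)$ at $x_0$.

Applying the projection (P5) in each argument therefore gives $g_L$, of degree at most $L$ in each argument, with $|g_L-h|\le C^{L+1}\eta_L$ on $B_0^m$. The set $B_0^m$ contains a cube of half-side $\delta$, so $|g_{j+1}-g_j|\le C^{j+1}\eta_j$ on $\calB$, and $g_j\to H$ there. For $L=L_n(a_0)$, \eqref{eq:geom} yields
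\[
\calE_L\le\sum_{j\ge L}C^{j+1}\eta_j\lesssim n^{-1/2}2^{-L}=o(n^{-1/2}). \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:sparse}(a)} \label{apx:upper}

Let $\calG$ be generated by $X$ and by the entries of $A$ used in Steps 1 and 2. Put
\[
Y_i=\sum_{j\in J(i)}p_{ij}v_j,\qquad\delta_{ij}=p_{ij}-\phat_{ij},\qquad\varepsilon_{ij}=A_{ij}-p_{ij}.
\]
Given $\calG$, the variables $\varepsilon_{ij}$ with $i\in[n]$ and $j\in J(i)$ are independent and centered.

\begin{lemma} \label{lem:calib}
For every $\epsilon>0$ there is $\kappa\ge1$ such that the following holds for all large $n$ and all $F\in\calF(K,\gamma)$. On a $\calG$-measurable event of probability at least $1-\epsilon$, there is a $\calG$-measurable $Q\in\bbG$ with
\[
\max_j\|v_j\|\le\frac{24}{\gamma\lambda},\qquad
\max_i\|Y_i-Q^TX_i\|\le\frac\kappa{\sqrt{n\lambda}},\qquad
\sum_{i,j}\delta_{ij}^2\le\kappa\lambda .
\]
\end{lemma}

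\begin{proof}
All stochastic bounds here are uniform in $F$. Let $X^{(s)}$ have rows $X_j$, $j\in I_s$. The matrix $\Delta_s=n_s^{-1}\sum_{j\in I_s}X_jX_j^T$ has smallest eigenvalue at least $\gamma-o_P(1)$.

Given $X$, expected degrees within a block are at most $\lambda/4$. By Chernoff's bound, a given vertex is deleted with probability exponentially small in $\lambda$. By Markov's inequality, at most $10n_s/\lambda$ vertices are deleted, with probability tending to one. Lemma~\ref{lem:cited}(a) then puts the trimmed matrix within $C\sqrt\lambda$ of $\rho X^{(s)}X^{(s)T}$ in spectral norm. Let $Z$ be the scaled embedding of Step 1. By Weyl's inequality, and because the difference has rank at most $2d$, we get $\|ZZ^T-X^{(s)}X^{(s)T}\|_F\le C\sqrt\lambda/\rho$. Lemma~\ref{lem:cited}(b) gives $O_s\in\bbG$ with
\begin{equation} \label{eq:pilot}
n_s^{-1}\sum_{j\in I_s}\|w_j-O_sX_j\|^2=O_P(1/\lambda).
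\end{equation}
Here we used that projection onto the ball, and the absolute value when $d=1$, do not increase the error.

Put $M_s=n_s^{-1}\sum_{j\in I_s}w_jX_j^T$. By \eqref{eq:pilot},
\begin{equation} \label{eq:M}
M_s=O_s\Delta_s+O_P(\lambda^{-1/2}),\qquad\Sigma_s=O_s\Delta_sO_s^T+O_P(\lambda^{-1/2}).
\end{equation}
Given $X$ and the within-block edges, $N_s$ has mean exactly $M_sM_{s+1}^T$, and its entries have variance at most $C/(n\lambda)$. If each $N_s$ equalled its mean, we would have $\Gamma=M_1M_1^T$ and $\Mhat_s=M_sQ$ for all $s$, where $Q=M_1^{-1}(M_1M_1^T)^{1/2}\in\bbG$. Inversion and the positive definite square root are Lipschitz on well-conditioned matrices, so
\[
\Mhat_s=M_sQ+O_P\big((n\lambda)^{-1/2}\big).
\]

In particular $\|\Mhat_s^{-1}\|\le2/\gamma$ with probability tending to one, which gives the first bound since $n_s\ge n/6$. The second follows from the identity $Y_i=\Mhat_{s+2}^{-1}M_{s+2}X_i$ for $i\in I_s$. Finally, \eqref{eq:M} gives $\Mhat_s^T\Sigma_s^{-1}=Q^TO_s^T+O_P(\lambda^{-1/2})$. Hence $\sum_j\|z_j-Q^TX_j\|^2=O_P(n/\lambda)$, and $\sum_{i,j}\delta_{ij}^2=O_P(\rho^2n^2/\lambda)=O_P(\lambda)$.
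\end{proof}

\begin{lemma} \label{lem:poly}
There is a constant $C_0$ such that the following holds on the event of Lemma~\ref{lem:calib}, for all large $n$. Let $g$ have degree at most $\ell$ in each argument, with $|g|\le B$ on $\calS$. If
\[
V=(1+C_0\ell/\lambda)^\ell-1\le n,
\]
then for weights as in the oracle property,
\[
\E\Big[\,\Big|\binom nm^{-1}\sum_c\W_c\big(\ghat_c-g(Q^TX_c)\big)\Big|\ \Big|\ \calG\Big]\lesssim\kappa B\sqrt{V/n},
\]
with an implied constant that does not depend on $g$ or $\ell$.
\end{lemma}

\begin{proof}
Take $n$ so large that $\kappa/\sqrt{n\lambda}\le r/4$, and put $T=4\ee^2\ell/r$. By Lemma~\ref{lem:deriv}, the $k$-fold derivatives of $g$ are bounded by $BT^k$ on the segment from $Q^TX_c$ to $Y_c$. Put $\eta_{ij}=T|\delta_{ij}|\|v_j\|\le C\ell/n$. Since $C_0\ell^2/\lambda\le V\le n$, we have $\ell\le n/\sqrt{C_0}$. For $C_0$ large, it follows that $\ell\le n$ and $\eta_{ij}\le1$. Also,
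\[
\Lambda:=\max_i\exp\Big(\sum_{j\in J(i)}\eta_{ij}^2\Big)\le\exp(C\ell^2/n).
\]

\emph{Expansion.}
The evaluation point in \eqref{eq:D} is $Y_i-\sum_j\delta_{ij}v_j$. Taylor's formula is exact for polynomials, so
\[
D_if=\Big(\prod_{j\in J(i)}\Big[(1+\delta_{ij}\partial_j)\ee^{-\delta_{ij}\partial_j}+\varepsilon_{ij}\,\partial_j\ee^{-\delta_{ij}\partial_j}\Big]f\Big)(Y_i).
\]
Multiplying out gives
\[
\ghat_c=\sum_S a_c(S)\prod_{(i,j)\in S}\varepsilon_{ij},
\]
where $S$ ranges over subsets of $\{(i,j):i\in c,\ j\in J(i)\}$ and $a_c(S)$ is $\calG$-measurable. The coefficient $a_c(S)$ vanishes if more than $\ell$ elements of $S$ have the same first index.

To bound it, expand in powers of the $\partial_j$, replace each $\partial_j$ by $T\|v_j\|$, and replace each coefficient by its absolute value. The series $(1+z)\ee^{-z}$ has no linear term, and for $|z|\le1$ its absolute series is $1+\sum_{k\ge2}(k-1)|z|^k/k!\le1+|z|^2$. Hence
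\begin{equation} \label{eq:coef}
|a_c(S)|\le B\Lambda^m\prod_{(i,j)\in S}\ee T\|v_j\|,\qquad
|a_c(\emptyset)-g(Y_c)|\le B\Lambda^m\sum_{i\in c}\sum_{j\in J(i)}\eta_{ij}^2 .
\end{equation}

\emph{Variance.}
We have $\sum_{j\in J(i)}p_{ij}(\ee T\|v_j\|)^2\le C\ell^2/\lambda$. Since $\ell^k/k!\le\ee^k\binom\ell k$ for $k\le\ell$,
\[
\sum_{k=0}^\ell\frac{(C\ell^2/\lambda)^k}{k!}\le(1+C_2\ell/\lambda)^\ell=:1+u
\]
for some $C_2\ge1$. Because $\ell\le n$, we have $\Lambda^{2m}\le(1+C\ell/n)^\ell$. As $\ell/n\le\min(1,\ell/\lambda)$, we can choose $C_0$ so that $\Lambda^{2m}(1+u)\le1+V$. In particular,
\begin{equation} \label{eq:uV}
\Lambda^{2m}\ell^2/\lambda\le\Lambda^{2m}u\le V.
\end{equation}

Distinct products of the $\varepsilon_{ij}$ are orthogonal given $\calG$. If $c$ and $c'$ share exactly $q$ vertices, then $\ghat_c$ and $\ghat_{c'}$ are uncorrelated when $q=0$. When $q\ge1$, \eqref{eq:coef} gives
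\[
|\operatorname{Cov}(\ghat_c,\ghat_{c'}\mid\calG)|\le B^2\Lambda^{2m}\big((1+u)^q-1\big)\le B^2\big((1+V)^q-1\big)\le CB^2Vn^{q-1}.
\]
The proportion of such pairs $(c,c')$ is at most $Cn^{-q}$, and $\E|\W_c\W_{c'}|$ is bounded. So the weighted average of $\ghat_c-a_c(\emptyset)$ has conditional second moment $O(B^2V/n)$.

\emph{Bias.}
By \eqref{eq:coef}, Lemma~\ref{lem:calib} and \eqref{eq:uV}, the average over $c$ of $|a_c(\emptyset)-g(Y_c)|$ is at most
\[
CB\Lambda^m\,\frac1n\,\frac{\ell^2}{\lambda^2}\,\kappa\lambda\le C\kappa B\,\frac Vn\le C\kappa B\sqrt{V/n}.
\]
Finally, $|g(Y_c)-g(Q^TX_c)|\le CB\ell\kappa/\sqrt{n\lambda}\le C\kappa B\sqrt{V/n}$. Since $\E|\W_c|$ is bounded, adding the three contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}(a)]
Put $a_0=1/(2C_0)$ and take $a$ from Lemma~\ref{lem:approx}. Let $\ell_j=L_{2^j}(a_0)$, and let $g_j$ be a best approximation to $h$ on $\calS$ of degree at most $\ell_j$ in each argument. For $2^J\le n<2^{J+1}$, the procedure uses $g=g_J$.

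Work on the event of Lemma~\ref{lem:calib}. By invariance, $h(X_c)=h(Q^TX_c)$. Replacing this by $g_J(Q^TX_c)$ changes $U_n^{\W}$ by $O(\calE_{\ell_J})$ in conditional mean. By Lemma~\ref{lem:approx}, this is $o(n^{-1/2})$ or $O(n^{-1/2})$, according to the hypothesis. We show that in both cases the remaining error is $o(n^{-1/2})$.

Fix a large $j_0$ and write $g_J=g_{j_0}+\sum_{j_0<j\le J}(g_j-g_{j-1})$. The term of index $j$ has degree at most $\ell_j$ in each argument and is $O(2^{-j/2})$ on $\calS$. Let $V_{j,n}=(1+C_0\ell_j/\lambda_n)^{\ell_j}-1$. We claim that for an absolute constant $c_0>0$,
\begin{equation} \label{eq:Vj}
V_{j,n}\le2^j\ee^{-c_0\sqrt j}\qquad(j_0\le j\le J).
\end{equation}
Write $N=2^j$, $\ell=\ell_j$ and $y=\ell/(a_0\lambda_N)$. Then $(1+y)^\ell\le N$, and $y\le\ell$ if $j_0$ is large. Since $\lambda_n\ge\lambda_N$,
\[
1+V_{j,n}\le(1+y/2)^\ell\le(1+y)^\ell\exp\Big(-\frac{\ell y}{2(1+y)}\Big).
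\]
If $(1+y)^\ell\le\sqrt N$, the claim follows. Otherwise $\ell^2\ge\ell y\ge\frac12\log N$. Then $\ell y/(1+y)\ge\frac12\min(\ell y,\ell)$ is at least a constant multiple of $\sqrt j$, and the claim follows again.

By \eqref{eq:Vj}, Lemma~\ref{lem:poly} applies to each term. As $\ghat_c$ is linear in $g$, the conditional mean of the remaining absolute error is at most a constant multiple of
\[
\frac\kappa{\sqrt n}\sum_{j=j_0}^J2^{-j/2}\sqrt{V_{j,n}} .
\]
Each summand tends to zero because $\lambda_n\to\infty$, and it is bounded by the summable sequence $\ee^{-c_0\sqrt j/2}$. So the sum tends to zero. No bound depends on $F$, and the exceptional probability $\epsilon$ in Lemma~\ref{lem:calib} is arbitrary. This gives the oracle property under the first hypothesis. Under the second it gives $\Uhat_n-U_n=O_P(n^{-1/2})$, and $U_n-\theta(F)=O_P(n^{-1/2})$ holds uniformly because $h$ is bounded on $K^m$.
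\end{proof}

\section{Proof of Theorem~\ref{thm:sparse}(b)} \label{apx:lower}

In this appendix $K_r$ is an inner product set, $b=160/r$ and $L=L_n(b)$.

\begin{lemma} \label{lem:invisible}
Let $x(t)=x_0+tu$, $|t|\le1$, be a segment in $K$. Fix positions $X_j\in K_r$ for $j\ne i$, and let $\psi$ be a function of $A$ with $|\psi|\le1$. Let $f(t)$ be the expectation of $\psi(A)$ when $X_i=x(t)$. Then on $[-1,1]$ the function $f$ is within $o(1/n)$ of a polynomial of degree at most $L$, uniformly in all these choices.
\end{lemma}

\begin{proof}
Put $p_j(z)=\rho(x_0+zu)^TX_j$. Summing over the possible values of row $i$ of $A$ shows that $f$ is a polynomial satisfying
\[
|f(z)|\le\prod_{j\ne i}\big(|p_j(z)|+|1-p_j(z)|\big)\qquad(z\in\mathbb C).
\]
Since $\|x_0\|,\|u\|,\|X_j\|\le1$, we always have $|f(z)|\le\exp(2\lambda(1+|z|))$.

If $|\operatorname{Re}z|\le1+r/2$, then $x(\operatorname{Re}z)\in K_{r/2}$. Moving this point by $r/2$ in either direction along $X_j$ keeps it in the inner product set $K_r$. Hence the real parts of $p_j(z)$ and $1-p_j(z)$ are both at least $\rho r\|X_j\|/2$. Their imaginary parts are at most $\rho\|X_j\||\operatorname{Im}z|$ in absolute value. The inequality $\sqrt{s^2+t^2}\le s+t^2/(2s)$ for $s>0$ now gives $|f(z)|\le\exp(2\lambda(\operatorname{Im}z)^2/r)$.

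Consider the ellipse in (P2). Use the last bound if $\cosh\tau\le1+r/2$, and the general bound otherwise. In both cases,
\[
|f|\le\exp\big(\mu(\cosh\tau-1)\big),\qquad\mu=10\lambda/r .
\]
Put $N=L+1$, $y=N/\mu$ and $q=y/(1+y)$, and choose $\ee^\tau=1+y$. Then $\mu(\cosh\tau-1)=Nq/2$ and $1-\ee^{-\tau}=q$. By the definition of $L$, we have $(1+y/16)^N>n$. Since $(1+y/16)/(1+y)=1-15q/16$, it follows that $\ee^{-N\tau}\le n^{-1}\ee^{-15Nq/16}$. So the error in (P2) is at most
\[
\frac2{nq}\,\ee^{-7Nq/16}.
\]
If $y\ge1$, then $q\ge1/2$, and this is $o(1/n)$ because $N\to\infty$. If $y<1$, then $Nq\ge Ny/2\ge8\log n$ and $1/q\le2\mu\le20n/r$, so it is $O(n^{-7/2})$.
\end{proof}

\begin{lemma} \label{lem:twopoint}
Fix a distribution $F_0$ on $K_r$ and $0<\eta\le1$. There are distributions $F_n^+$ and $F_n^-$, each of the form $(1-\eta)F_0+\eta G$ with $G$ a distribution on $K_r$, such that the total variation distance between the two laws of $A$ tends to zero and
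\[
|\theta(F_n^+)-\theta(F_n^-)|\ge c_1\,e_L(K),
\]
where $c_1>0$ depends only on $m$ and $\eta$.
\end{lemma}

\begin{proof}
We may assume that $e_L(K)>0$. By compactness in the finite-dimensional space of polynomials, the error of best approximation of a bounded function on a segment is the supremum of the errors on its finite subsets. Linear programming duality on a finite subset therefore gives $x_2,\dots,x_m\in K$ and probability measures $\nu_\pm$ on a segment in $K$, with equal moments up to order $L$, such that
\begin{equation} \label{eq:dual}
\int h(x,x_2,\dots,x_m)\,d(\nu_+-\nu_-)(x)\ge e_L(K).
\end{equation}
For $t\in[0,\eta/m]^m$, put
\[
F_t^\pm=\Big(1-\sum_lt_l\Big)F_0+t_1\nu_\pm+\sum_{l\ge2}t_l\delta_{x_l},
\]
where $\delta_x$ is a point mass. These distributions have the required form.

Change the laws of the $n$ positions from $F_t^+$ to $F_t^-$, one at a time. By Lemma~\ref{lem:invisible} and the matching moments, each change alters $\E\psi(A)$ by $o(1/n)$, for any $|\psi|\le1$. So the total variation distance is $o(1)$, uniformly in $t$.

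The difference $P(t)=\theta(F_t^+)-\theta(F_t^-)$ is a polynomial in $t$ of degree at most $m$. On the simplex $\{t\ge0,\ \sum_lt_l=1\}$ it agrees with the homogeneous polynomial $P_0$ obtained by omitting the $F_0$ term from $F_t^\pm$. By the symmetry of $h$, the coefficient of $t_1\cdots t_m$ in $P_0$ is $m!$ times the integral in \eqref{eq:dual}. Norms on a finite-dimensional space are equivalent. Hence this coefficient is at most a constant times the maximum of $|P_0|=|P|$ on the simplex, which is in turn at most a constant times the maximum of $|P|$ on $[0,\eta/m]^m$. Both constants depend only on $m$ and $\eta$. Take $F_n^\pm=F_t^\pm$ at a point where the last maximum is attained.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}(b)]
Fix $F_\circ\in\calF(K_r,2\gamma)$. For every distribution $G$ on $K_r$, the mixture $F_G=(F_\circ+G)/2$ lies in $\calF(K_r,\gamma)$.

Suppose that $h$ is bootstrappable. Apply Lemma~\ref{lem:twopoint} with $F_0=F_\circ$ and $\eta=1/2$. Put $\Delta_n=\sqrt n(\theta(F_n^+)-\theta(F_n^-))$ and $G_n^\pm=G_{n,F_n^\pm}$. The two laws of $A$ are within $o(1)$ in total variation, and this has two consequences. First, $G_n^-$ is within $o(1)$ of the translate of $G_n^+$ by $\Delta_n$. Second, under $F_n^+$ the random law $\hat G_n$ approaches both $G_n^+$ and $G_n^-$, so $\dBL(G_n^+,G_n^-)\to0$.

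By tightness, every subsequence has a further subsequence along which $G_n^+$ converges to a probability law and $\Delta_n$ converges in $[-\infty,\infty]$. The translates converge to the same law, which forces the limit of $\Delta_n$ to be zero. Thus $\Delta_n\to0$, and $e_L(K)=o(n^{-1/2})$.

Now suppose only that $\hat\theta_n$ is root-$n$ consistent at each fixed $F$. The distributions $G$ on $K_r$ form a complete metric space under total variation. This space is the union, over positive integers $M$, of the closed sets
\[
\Big\{G:\ \E_{F_G}\min\big(1,\sqrt n\,|\hat\theta_n-\theta(F_G)|/M\big)\le\tfrac14\ \text{ for all }n\ge M\Big\}.
\]
By Baire's theorem, one of them contains a ball. Hence there are $M$, $F_0$ and $\eta>0$ such that the displayed risk bound holds at every distribution of the form $(1-\eta)F_0+\eta G$. Apply Lemma~\ref{lem:twopoint} with this $F_0$ and $\eta$, and define $\Delta_n$ as before. If $|\Delta_n|\ge2M$, the losses at $F_n^+$ and $F_n^-$ add up to at least $1$ for every $A$. But under $F_n^+$ their expected sum is at most $1/2+o(1)$. So $|\Delta_n|<2M$ for large $n$, and $e_L(K)=O(n^{-1/2})$.
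\end{proof}

\section{Proof of Theorem~\ref{thm:exact}} \label{apx:exact}

\begin{proof}
Here $\lambda_n/\log n\to\infty$, and \eqref{eq:L} gives $L_n(a)\asymp1/t_n$ for each fixed $a>0$.

\emph{Sufficiency.}
Let $K$ be a compact inner product set with $\omega_k(t_n;K_{2r})=o(n^{-1/2})$ for some $0<r\le1$. A $k$-th difference with step $Nu$ is a sum of $N^k$ translated $k$-th differences with step $u$. Hence $\omega_k(Nt;K_r)\le N^k\omega_k(t;K_{2r})$ for integers $N$ with $kNt\le r$. By (P4), for every fixed $a>0$,
\[
e_{L_n(a)}(K_r)\lesssim\omega_k(1/L_n(a);K_r)\lesssim\omega_k(t_n;K_{2r}).
\]
Theorem~\ref{thm:sparse}(a) now gives the last assertion of the theorem, and with it the implication from (i) to (ii). With $O$ in place of $o$, it gives root-$n$ consistency. Lemma~\ref{lem:oracle} shows that (ii) implies (iii).

\emph{Necessity.}
Assume (iii), and let $K\subset\Omega$ be compact and nonempty. Choose $r$ with $K_{2r}\subset\Omega$. Since $K_{2r}$ contains a ball, $\calF(K_{2r},2\gamma)$ is nonempty for small $\gamma$. Theorem~\ref{thm:sparse}(b), applied to $K_r$, gives $e_{L_n(b)}(K_r)=o(n^{-1/2})$.

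Fix $x_1,\dots,x_m\in K$ and a unit vector $u$, and let $f(t)=h(x_1+tu,x_2,\dots,x_m)$ on $[-r,r]$. Let $p_j$ be its best approximation of degree $L_{2^j}(b)$. There is a sequence $\epsilon_j\to0$, independent of the $x_l$ and of $u$, such that both $|f-p_j|$ and $|p_j-p_{j-1}|$ are at most $\epsilon_j2^{-j/2}$. By Lemma~\ref{lem:deriv}, the $k$-th derivative of $p_j-p_{j-1}$ on $[-r/2,r/2]$ is $O(\epsilon_j2^{-j/2}t_{2^j}^{-k})$.

Fix a large $j_0$, let $2^J\le n<2^{J+1}$, and write $f=(f-p_J)+p_{j_0}+\sum_{j_0<j\le J}(p_j-p_{j-1})$. The assumption on $\lambda_n$ gives $t_n/t_{2^j}\le(2^j/n)^{\alpha/2}$. Taking $k$-th differences with step at most $t_n$, we obtain
\[
\sqrt n\,\omega_k(t_n;K)\lesssim\epsilon_J+\sqrt n\,t_n^k+\sum_{j_0<j\le J}\epsilon_j\Big(\frac{2^j}n\Big)^{(\alpha k-1)/2}.
\]
Since $\alpha k>1$, the right side tends to zero, which is (i).

If we assume only root-$n$ consistency at each fixed $F$, then Theorem~\ref{thm:sparse}(b) gives a bounded sequence $\epsilon_j$. The same display then gives $\omega_k(t_n;K)=O(n^{-1/2})$.
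\end{proof}

\end{document}
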